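\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{theorem}
\theoremstyle{plain}
\theorembodyfont{\itshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ord}{\mathrm{ord}\,}
\newcommand{\qed}{\hfill $\Box$ \par\medskip}

\title{\bf On Minimal Recurrences for Hypergeometric Summations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Creative telescoping yields a recurrence for a terminating hypergeometric
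sum, but not always a shortest one. Straub and Zudilin asked for general
conditions that guarantee minimality. We prove that, for every single or
multiple sum with natural boundaries, all recurrences come from telescoping
when the argument of the series avoids a proper algebraic subset. For
balanced single sums in canonical form this subset is an explicit finite set
of algebraic numbers, determined by the slopes of the gamma factors. The
proof moves a supposed extra relation along the argument and bounds its
degree by means of the principal parts of the contiguous relations.
\end{abstract}

\section{Introduction} \label{sec:intro}
Let $F$ be a gamma product in the variables $n$ and $k=(k_1,\dots,k_m)$:
\begin{equation} \label{eqn:F}
F(n,k)=\prod_i \varGamma(a_i n+b_i\cdot k+c_i)^{e_i},
\qquad a_i,e_i\in\Z,\quad b_i\in\Z^m,\quad c_i\in\C.
\end{equation}
Given a nonzero polynomial $P(n,k)$ and an argument $x\in(\C^\times)^m$, we
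consider the sum
\begin{equation} \label{eqn:S}
S(n;x):=\sum_{k\in\Z^m}P(n,k)\,f(n,k)\,x^k,
\end{equation}
where $f(n,k)\in\C$ is the value assigned to $F$ at a lattice point with $n$
large. Throughout, the sum is assumed to have {\sl natural boundaries}, in
the following sense.
\begin{enumerate}
\item[(N1)] Each identity $\sum q_{ij}(n,k)F(n+i,k+j)=0$ with polynomial
coefficients remains true for $f$, for all $k$ and all large $n$.
\item[(N2)] For each large $n$, only finitely many $f(n,k)$ are nonzero.
\item[(N3)] No nonzero polynomial vanishes at every point where $f\neq0$.
\end{enumerate}
Condition (N1) holds, for instance, if $f$ is the limit of $F$ along a fixed
direction in which no gamma factor of the numerator stays at a pole.
Condition (N3) says that the support is not contained in a hypersurface.

Write $\sigma$ and $E_j$ for the shifts $n\mapsto n+1$ and
$k_j\mapsto k_j+1$. Let $\M\subset\C(n,k)F$ be the $\C(n)[k]$-module spanned
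by all integer shifts of $F$. A nonzero operator $R\in\C(n)[\sigma]$ is a
{\sl recurrence} at $x_0$ if $RS(n;x_0)=0$ for all large $n$. It is a
{\sl telescoper} at $x_0$ if
\begin{equation} \label{eqn:tel}
R(PF)\,x_0^k=\sum_{j=1}^m(E_j-1)(G_j\,x_0^k)
\qquad\mbox{for some}\quad G_1,\dots,G_m\in\M.
\end{equation}
Every telescoper is a recurrence. When $m=1$, allowing all $G_1\in\C(n,k)F$
gives the same telescopers (see Lemma \ref{lem:sum}), and Zeilberger's
algorithm \cite{Z} finds one of least order. The converse implication can
fail. A well-known example is
\begin{equation} \label{eqn:PS}
\sum_k(-1)^k\binom nk\binom{3k}{n}=(-3)^n,
\end{equation}
whose least telescoper has order two \cite{PS}.

\begin{problem} \label{prob:min}
Find general conditions on $F$ and $x_0$ under which every recurrence is a
telescoper, so that creative telescoping attains the minimal order.
\end{problem}

This question is raised by Straub and Zudilin at the end of \cite{SZ}. They
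prove a sharp lower bound for the telescopers of sums of powers of binomial
coefficients, and minimality is the step needed to pass from such a bound to
all recurrences. Bounds for telescopers are well developed \cite{H,MZ}, and
Paule \cite{P} and van Hoeij \cite{vH} study ways in which telescopers turn
out to be too long or reducible. Less is known about recurrences.
Schneider \cite{Sch} proves minimality, as an inhomogeneous recurrence, for
certain sums whose bounds do not depend on the recurrence variable. McIntosh
\cite{Mc} bounds the order over $\mathbb{Q}$ from below by the algebraic
degree of the growth rate. Jin and Dickinson \cite{JD} obtain a lower bound
for sums of Ap\'ery type.

If $x$ is an indeterminate, every recurrence is easily seen to be a
telescoper. The difficulty is to specialize $x$. A short recurrence at $x_0$
may have coefficients of any degree, so a priori the bad arguments form a
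countable union of subvarieties, which might contain every algebraic point.
Infinite unions do occur for general families: the sequence $1+(x)_n/n!$ has
minimal order two over $\C(x)$, but order one at every positive integer $x$.
Specialization theorems for general difference equations, such as Feng's
\cite{Fe}, accordingly give dense rather than open sets of parameters.

\begin{problem} \label{prob:explicit}
Can the bad arguments be confined to an algebraic set, and can this set be
read off from the summand?
\end{problem}

Our approach comes from Iwasaki's study \cite{I} of closed forms for
non-terminating Gauss series in a real parameter region; see also Beukers
and Forsg{\aa}rd \cite{BF}. Iwasaki compares the behavior of the series at
infinity with its behavior in the finite plane, by an argument of Liouville
type. He deduces a linear independence over the field of rational functions,
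which shows that closed forms essentially come from contiguous relations. He
then diagonalizes the principal parts of the contiguous matrices. His
necessary condition $Y(x)=0$ says that a closed form makes their two
eigenvalues collide. We show that for sums of any rank a collision of this
kind, or a degeneration, is necessary for any unexpected linear relation.
The additional tool is the differential equation in $x$, which lets us move
a relation away from $x_0$. The resulting lifting statement is similar in
form to Beukers' theorem on values of $E$-functions \cite{B}, though the
proof is unrelated.

\section{Main Results} \label{sec:results}
We state the answers to the two problems and indicate where they are proved.

\subsection{Generic Minimality}
\begin{theorem} \label{thm:generic}
For every sum \eqref{eqn:S} with natural boundaries there is a nonzero
polynomial $\varDelta(x)$ with the following property. If
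$\varDelta(x_0)\neq0$, then every recurrence at $x_0$ is a telescoper, and
the minimal recurrence of $S(n;x_0)$ is the specialization of the minimal
recurrence of $S(n;x)$ over $\C(x)$. In particular, for a single sum
Zeilberger's algorithm returns a recurrence of minimal order for all but
finitely many arguments.
\end{theorem}
This will be proved in \S\ref{sec:formal}, by the lifting principle of
\S\ref{sec:lift}.

\subsection{An Explicit Criterion}
Now let $m=1$. Write $F(n,k+1)/F(n,k)=A(n,k)/B(n,k)$, where the polynomial
$A$ collects the contributions of the gamma factors with $e_ib_i>0$, and $B$
those with $e_ib_i<0$. Following the terminology of \cite{I}, we call $F$
{\sl canonical} if $A(n,k)$ and $B(n,k+j)$ are coprime in $\C(n)[k]$ for all
$j\in\Z$. Common factors can often be removed by the multiplication formula,
as in $\binom{2k}{k}=4^k\varGamma(k+\frac12)/(\sqrt\pi\,k!)$. We call $F$
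{\sl balanced} if
\begin{equation} \label{eqn:bal}
\sum_i e_ib_i=0,\qquad \sum_i e_ia_i=0.
\end{equation}
The second condition is only a normalization, since we may multiply $F$ by a
power of $n!$. For balanced $F$ put
\begin{gather*}
A_0(t):=\prod_{e_ib_i>0}(a_i+b_it)^{e_ib_i},\qquad
B_0(t):=\prod_{e_ib_i<0}(a_i+b_it)^{-e_ib_i},\\
\chi(t;x):=B_0(t)-xA_0(t),\qquad
\lambda(t):=\prod_i(a_i+b_it)^{e_ia_i},
\end{gather*}
and let $r:=\deg A_0=\deg B_0$. A root of $\chi$ is {\sl fixed} if it is a
common root of $A_0$ and $B_0$, and {\sl moving} otherwise. To each root
$\tau$ we attach a polynomial
\begin{equation} \label{eqn:phi}
\varphi_\tau(z):=
\begin{cases}
z-\lambda(\tau) & (\tau\mbox{ moving}),\\[1mm]
z^h-x^g\prod_{d_i\neq0}d_i^{\,e_id_i} & (\tau=g/h\mbox{ fixed}),
\end{cases}
\end{equation}
where $g/h$ is in lowest terms, $h>0$, and $d_i:=ha_i+gb_i$. We say that
$x_0$ is {\sl regular} if the following hold at $x=x_0$.
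\begin{enumerate}
\item[(R1)] $x_0\neq0$ and $\chi(t;x_0)$ has degree $r$.
\item[(R2)] Each fixed root has the same multiplicity in $\chi(t;x_0)$ as in
$\gcd(A_0,B_0)$, and each moving root is simple.
\item[(R3)] The polynomials $\varphi_\tau$ of distinct roots are pairwise
coprime.
\end{enumerate}

\begin{theorem} \label{thm:explicit}
Let $F$ be canonical and balanced, with natural boundaries. The non-regular
arguments form a finite set of algebraic numbers, depending only on the
integers $a_i,b_i,e_i$. If $x_0$ is regular, then:
\begin{enumerate}
\item the $r$ sequences $\sum_k k^jf(n,k)\,x_0^k$ $(0\le j<r)$ are linearly
independent over $\C(n)$;
\item for every polynomial $P$, every recurrence at $x_0$ is a telescoper;
\item for $P=1$, the minimal order is at most $r$ and at least the number of
distinct roots of $\chi(t;x_0)$.
\end{enumerate}
\end{theorem}
The finiteness is Lemma \ref{lem:finite}. Assertions (1)--(3) will be
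established in \S\ref{sec:principal}.

\subsection{Some Examples}
Table \ref{tab:ex} gives the exact minimal order of three families at all
regular arguments.
\begin{table}[h]
\[
\begin{array}{c|c|c}
\hline
\mbox{summand} & \mbox{non-regular }x & \mbox{minimal order elsewhere}\\
\hline
\rule{0pt}{16pt}\binom nk^3x^k & 0,\ 1,\ -1 & 3\\[2mm]
\binom nk^2\binom{2k}{k}x^k & 0,\ 1/4,\ 1 & 3\\[2mm]
\binom nk^2\binom{n+k}{k}^2x^k & 0,\ 1/4,\ 1 & 4\\[2mm]
\hline
\end{array}
\]
\caption{Three applications of Theorem \ref{thm:explicit}.} \label{tab:ex}
\end{table}

The criterion also handles numerical sums of unbounded order.
\begin{corollary} \label{cor:schmidt}
For every odd $a\ge1$, the minimal order of a recurrence for the generalized
Ap\'ery numbers $\sum_{k=0}^n\binom nk^a\binom{n+k}{k}^a$ is exactly $2a$.
\end{corollary}
The growth rate here is the quadratic number $(3+2\sqrt2)^a$, so McIntosh's
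bound gives only order two. The table and the corollary are verified in
\S\ref{sec:examples}.

\section{The Summation Map} \label{sec:sum}
Let $x_j$ act on $\M$ as $E_j^{-1}$, and let $\theta_j$ act as
multiplication by $k_j$. Then $\theta_jx_j=x_j(\theta_j+1)$, and $\sigma$
commutes with $x_j$ and $\theta_j$. Condition \eqref{eqn:tel} becomes
\begin{equation} \label{eqn:tel2}
R(PF)\in\sum_j(x_j-x_{0,j})\M.
\end{equation}
By (N1), each $G\in\M$ has well-defined values $g(n,k)$ for large $n$. Put
$\Sigma G:=\sum_k g(n,k)x^k$. This is a sequence of Laurent polynomials,
and we identify sequences that agree for large $n$. The map $\Sigma$ is
linear over $\C(n)[x^{\pm1}]$, commutes with $\sigma$, and turns $\theta_j$
into $x_j\,\partial/\partial x_j$.

\begin{lemma} \label{lem:sum}
The map $\Sigma$ is injective, and every telescoper is a recurrence. If
$m=1$ and \eqref{eqn:tel} holds with $G_1\in\C(n,k)F$, then $G_1\in\M$.
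\end{lemma}
{\it Proof}. Write $G=(p/q)F$ with polynomials $p,q$. Then $qg=pf$ for large
$n$. If $\Sigma G=0$, then $pf$ vanishes for large $n$, and $p=0$ by (N3).
The second assertion follows by applying $\Sigma$ to \eqref{eqn:tel2}.

For the third, note that $\C(n,k)F/\M$ is a torsion $\C(n)[k]$-module. The
shift $E_1$ permutes its primary components, with no finite orbit. Hence
$x_0E_1-1$ is injective on it. \qed

\section{Lifting of Relations} \label{sec:lift}
Fix an integer $p\ge1$ and put
\[
\Oo:=\C[[\xi]],\qquad \partial:=d/d\xi,\qquad u:=n^{-1/p},\qquad
\R:=\Oo[[u]][u^{-1}].
\]
Suppose that column vectors $s(n)\in\Oo^r$, given for large integers $n$,
satisfy
\begin{equation} \label{eqn:ode}
\partial s(n)=\Omega(n)\,s(n),\qquad \Omega\in\Mat_r(\Oo[n]).
\end{equation}
Let $N_0\subset\C(n)^r$ be the space of rows $\ell$ such that
$\ell(n)s(n)|_{\xi=0}=0$ for all large $n$.

On the module of rows $\hat H:=\R^r$ define
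$\nabla\ell:=\partial\ell+\ell\,\Omega$. A decomposition
$\hat H=\bigoplus_i\hat H_i$ into free $\nabla$-stable submodules is called
{\sl tame} if each $\hat H_i$ has a basis in which the matrix of $\nabla$ is
\begin{equation} \label{eqn:tame}
\omega_iI+\Omega_i,\qquad \omega_i\in\R,\quad
\Omega_i\in\Mat(\Oo[[u]]).
\end{equation}
Thus the polar part at $n=\infty$ is scalar on each summand. We say that a
subspace of $\hat H/\xi\hat H=\C((u))^r$ {\sl splits} if it is the sum of its
intersections with the spaces $\hat H_i/\xi\hat H_i$.

\begin{proposition} \label{prop:lift}
Suppose that the entries of all $s(n)$ lie in a subfield $K$ of $\C((\xi))$,
and that the $r$ components of $s$ are linearly independent over $K(n)$. If
the $\C((u))$-span of $N_0$ splits in a tame decomposition, then $N_0=0$.
\end{proposition}
{\it Proof}. Assume $d:=\dim N_0>0$. Let $Y_0$ be a $d\times r$ matrix over
$\C[n]$ whose rows form a basis of $N_0$. Put $\mathcal S:=\C((u))[[\xi]]$,
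a ring containing $\R$. Every row over $\C((u))$ extends uniquely to a
solution of $\nabla\ell=0$ over $\mathcal S$, and this extension is
$\C((u))$-linear. Let $Y$ be the extension of $Y_0$. We describe $Y$ in two
ways.

First, $\Omega$ is polynomial in $n$, so $Y$ has entries in $\C[n][[\xi]]$.
For each large integer $n$ the vector $Y(n)s(n)$ has derivative zero and
vanishes at $\xi=0$. Hence
\begin{equation} \label{eqn:Ys}
Y(n)\,s(n)=0.
\end{equation}
However, the degree in $n$ of the coefficient of $\xi^j$ in $Y$ may grow
with $j$.

Secondly, write $Y_0=GV_0$, where $G\in\GL_d(\C((u)))$ and each row of $V_0$
lies in a single summand. By \eqref{eqn:tame}, the extension of a row in the
$i$-th summand has the form $\exp(-\int_0^\xi\omega_i)\,w$. The coordinates
of $w$ solve $\partial w+w\Omega_i=0$, so their $u$-order is bounded below,
and $w\in\hat H_i$. Consequently
\[
Y=\Gamma\,W,\qquad \Gamma\in I+\xi\,\Mat_d(\mathcal S),\qquad
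W\in\Mat_{d\times r}(\R),
\]
where $\Gamma$ is the conjugate by $G$ of the diagonal matrix of these
exponentials.

Since $\C((u))=\C[u^{-1}]+\C[[u]]$, induction on the power of $\xi$ gives a
formal Birkhoff factorization
\[
\Gamma=\Gamma_+\Gamma_-,\qquad
\Gamma_+\in I+\xi\,\Mat_d(\C[u^{-1}][[\xi]]),\quad
\Gamma_-\in I+\xi\,\Mat_d(\Oo[[u]]).
\]
Consider the equality $\Gamma_+^{-1}Y=\Gamma_-W$. The left side has no
positive powers of $u$, and the right side has a pole of bounded order. So
both sides are polynomials in $n^{1/p}$ over $\Oo$.

Write the first row of $\Gamma_+^{-1}$ as $\sum_{j=0}^{p-1}n^{j/p}\gamma_j$
with $\gamma_j\in\C[n][[\xi]]^d$. Then $\ell:=\gamma_0Y$ is the part of the
first row of $\Gamma_+^{-1}Y$ with integer exponents, so $\ell\in\Oo[n]^r$.
It is nonzero, since it reduces to the first row of $Y_0$. By
\eqref{eqn:Ys}, $\ell(n)s(n)=0$ for large $n$. These are linear equations
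over $K$ for the finitely many coefficients of $\ell$. They have a nonzero
solution in $\C((\xi))$, and therefore one in $K$. This contradicts the
assumed independence. \qed

\section{Formal Splitting at a General Point} \label{sec:formal}
In this section $m$ is arbitrary, $K:=\C(x_1,\dots,x_m)$ and
$\partial_j:=\partial/\partial x_j$. Let $H$ be the $K(n)$-vector space
spanned by the sequences $\theta^\alpha\sigma^i\Sigma F$, where $i\ge0$ and
$\alpha\in\Z_{\ge0}^m$. It contains $S=\Sigma(PF)$.

\begin{lemma} \label{lem:basis}
The space $H$ has a finite basis $s={}^t(s_1,\dots,s_r)$ such that
\[
\sigma s=Ms,\quad M\in\GL_r(K(n));\qquad
\partial_js=\Omega^{(j)}s,\quad \Omega^{(j)}\in\Mat_r(K[n]).
\]
\end{lemma}
{\it Proof}. We use the fundamental theorem of Wilf and Zeilberger
\cite{WZ}: for any one of its variables, a term \eqref{eqn:F} satisfies a
nontrivial linear recurrence in all the variables whose coefficients involve
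only the chosen variable and the parameters. Choosing $n$ gives an equation
for $\Sigma F$ over $K(n)$ in $\sigma$ alone. Choosing $k_j$, with $n$ as a
parameter, gives one in $\theta_j$ alone. Hence $\dim H<\infty$. The
semilinear map $\sigma$ is injective on $H$, and so bijective.

Let $L$ be the $K[n]$-span of any basis. Its localization $L_\pi$ is stable
under all $\partial_j$ for every prime $\pi$ of $K[n]$ outside a finite set.
For $\pi$ in that set choose $i$ such that $\sigma^i\pi$ lies outside it,
and replace $L_\pi$ by $\sigma^{-i}(L_{\sigma^i\pi})$. The new local lattice
is stable, because $\sigma$ commutes with $\partial_j$. The intersection of
all the local lattices is a free $K[n]$-module of rank $r$ that is stable
under each $\partial_j$. Take a basis of it. \qed

We recall the formal classification of difference systems, due to Turrittin
and Praagman (see \cite[Chapter 6]{PuS}). It applies over the algebraic
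closure $\bar K$, which is isomorphic to $\C$ as a field. There exist $p\ge1$
and $T\in\GL_r(\bar K((u)))$, with $u=n^{-1/p}$, such that
\begin{equation} \label{eqn:normal}
T(n+1)\,M(n)\,T(n)^{-1}=\bigoplus_i M_i,\qquad
M_i=m_i\,\big(I+C_iu^p+O(u^{p+1})\big).
\end{equation}
Here the $m_i$ are distinct scalars, each a power of $u$ times a polynomial
in $u$ of degree less than $p$ with nonzero constant term. Each $C_i$ is a
matrix over $\bar K$, no two eigenvalues of which differ by a nonzero element
of $p^{-1}\Z$.

\begin{lemma} \label{lem:sep}
Let $i\neq j$, and let $D_i=m_i(I+O(u^p))$ and $D_j=m_j(I+O(u^p))$ be square
matrices over $\mathcal A((u))$. Here $\mathcal A$ is a $\mathbb{Q}$-algebra
in which the leading coefficients of $m_i$, $m_j$ and $m_i-m_j$ are units.
Then $X\mapsto X(n+1)D_j-D_iX(n)$ is a bijection on matrices over
$\mathcal A((u))$, which shifts the $u$-order by exactly $\ord(m_i-m_j)$.
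\end{lemma}
{\it Proof}. We have $\ord(m_i-m_j)<\min(\ord m_i,\ord m_j)+p$ and
$\ord(X(n+1)-X(n))\ge\ord X+p$. So the map is multiplication by the unit
$m_j-m_i$, plus terms of strictly higher order. \qed

\begin{lemma} \label{lem:tamegen}
In the basis $Ts$, each $\partial_j$ has a block diagonal matrix, and each
block is a scalar plus a matrix over $\bar K[[u]]$.
\end{lemma}
{\it Proof}. Let $\tilde M$ be the matrix \eqref{eqn:normal} and $\Omega$ the
matrix of $\partial_j$ in this basis. Since the two operators commute,
\begin{equation} \label{eqn:compat}
\Omega(n+1)\tilde M-\tilde M\,\Omega(n)=\partial_j\tilde M.
\end{equation}
The off-diagonal blocks of $\Omega$ vanish by Lemma \ref{lem:sep}.

The difference of $u^{-q}$ under $n\mapsto n+1$ has leading term
$(q/p)u^{p-q}$. We can therefore find $\omega\in\bar K[u^{-1}]$ with
$\omega(n+1)-\omega(n)=\partial_jm_i/m_i+O(u^p)$. Let $\Omega'$ be the
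$i$-th block of $\Omega$ minus $\omega I$, and put $M':=M_i/m_i$. Then
\eqref{eqn:compat} gives
\[
\Omega'(n+1)M'-M'\Omega'(n)=O(u^p).
\]
If $\Omega'$ had leading term $Zu^{-q}$ with $q>0$, the coefficient of
$u^{p-q}$ would give $(q/p)Z=C_iZ-ZC_i$. The condition on the eigenvalues of
$C_i$ excludes this. \qed

The series $T$ has infinitely many coefficients, so it cannot be specialized
as it stands. Consider rings $\mathcal A=\C[x,\varDelta^{-1}][y]\subset\bar K$,
where $\varDelta\neq0$ and the monic minimal polynomial of $y$ has
coefficients in $\C[x,\varDelta^{-1}]$ and unit discriminant. Such a ring is
stable under the $\partial_j$. Any finitely many nonzero elements of $\bar K$
are units in one of these rings.

\begin{proposition} \label{prop:spread}
For a suitable $\mathcal A$ there is a change of basis in
$\GL_r(\mathcal A((u)))$ with the following properties. The matrix of
$\sigma$ becomes block diagonal, with blocks $m_i(I+O(u^p))$ satisfying the
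hypothesis of Lemma \ref{lem:sep}. The matrix of each $\partial_j$ becomes
block diagonal, each block being a scalar plus a matrix over
$\mathcal A[[u]]$.
\end{proposition}
{\it Proof}. Replace $T$ by a truncation $T'$ with $T'T^{-1}=I+O(u^N)$, where
$N$ is large. This changes the matrices of $\sigma$ and $\partial_j$ by
$O(u^{N-c})$, with $c$ independent of $N$. The entries of $T'$, $T'^{-1}$,
$M$ and $\Omega^{(j)}$ are rational in $u$. So all their Laurent coefficients
lie in one ring $\mathcal A$. We choose it to contain the coefficients of the
$m_i$ and the inverses required in Lemma \ref{lem:sep}.

Write the matrix of $\sigma$ in the basis $T's$ as $D+Z$, with $D$ block
diagonal and $Z=O(u^{N-c})$ off-diagonal. We seek an off-diagonal $X$ and a
block diagonal $Y$ such that $(I+X(n+1))(D+Z)=(D+Y)(I+X(n))$. This means
\[
Y=[X(n+1)Z]_{\rm diag},\qquad
X(n+1)D-DX(n)=YX(n)-Z-[X(n+1)Z]_{\rm off}.
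\]
By Lemma \ref{lem:sep}, for large $N$ iteration converges $u$-adically to a
solution $X=O(u^{N-c'})$ over $\mathcal A$, with $c'$ independent of $N$.

In the basis $(I+X)T's$ the matrix of $\sigma$ has the required form. The
matrices of the $\partial_j$ are block diagonal, by \eqref{eqn:compat} and
Lemma \ref{lem:sep}. For large $N$ they have the same polar parts as in Lemma
\ref{lem:tamegen}. \qed

{\it Proof of Theorem} \ref{thm:generic}. Let $R_x\in\C[x,n][\sigma]$ be a
nonzero operator of least order $\rho$ that annihilates $S(n;x)$. The
sequences $\sigma^iS$ $(0\le i<\rho)$ are independent, so their coordinate
matrix in the basis $s$ has a nonzero minor of size $\rho$.

Enlarge $\varDelta$ so that it is divisible by $x_1\cdots x_m$ and so that the
following data specialize to well-defined functions of $n$ whenever
$\varDelta(x_0)\neq0$: the matrix $M$, the coordinate matrix just mentioned,
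and the coefficients that express $s$ through the
$\theta^\alpha\sigma^i\Sigma F$. We also require that the minor and the
leading coefficient of $R_x$ stay nonzero, and that each $\Omega^{(j)}$ has
entries in $\C[x,\varDelta^{-1}][n]$.

Let $\varDelta(x_0)\neq0$. Choose algebraically independent series
$\psi_1,\dots,\psi_m\in\xi\Oo$, and substitute $x=x_0+\psi(\xi)$. This embeds
$K$ in $\C((\xi))$, and it embeds $\mathcal A$ in $\Oo$ by the implicit
function theorem. We have $\partial=\sum_j\psi_j'\partial_j$. Thus $s$
satisfies a system \eqref{eqn:ode}, and Proposition \ref{prop:spread}
provides a tame decomposition for it.

The space $N_0$ is stable under $\sigma:\ell\mapsto\ell(n+1)M(n;x_0)$. On the
$i$-th summand of $\hat H/\xi\hat H$ there is a lattice on which
$m_i^{-1}\sigma$ is the identity modulo $u^p$. The same holds for every
$\sigma$-subquotient of that summand, with the induced lattice. By Lemma
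\ref{lem:sep}, distinct summands have no isomorphic nonzero subquotients.
Hence every $\sigma$-stable subspace splits, and Proposition \ref{prop:lift}
gives $N_0=0$. It follows that the sequences $S(n+i;x_0)$ $(0\le i<\rho)$ are
independent over $\C(n)$.

Finally, $R_x(PF)=0$ in $\M$, by the injectivity of $\Sigma$. Therefore
$R_{x_0}(PF)=(R_{x_0}-R_x)(PF)$ satisfies \eqref{eqn:tel2}, and $R_{x_0}$ is
a telescoper of order $\rho$. There is no recurrence of smaller order. So
every recurrence is a left multiple of $R_{x_0}$, and hence a telescoper.
\qed

\section{Terms in Canonical Form} \label{sec:canonical}
From now on $m=1$, and $F$ is canonical and balanced. We suppress $n$ in $A$
and $B$. The identity $B(k)F(n,k+1)=A(k)F(n,k)$ says that
\begin{equation} \label{eqn:L}
LF=0,\qquad L:=B(\theta-1)-xA(\theta).
\end{equation}
The coefficient $c(x)$ of $\theta^r$ in $L$ equals that of $t^r$ in
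$\chi(t;x)$. It does not involve $n$.

\begin{lemma} \label{lem:free}
After inverting $c(x)$, the module $\M$ is free over
$\C(n)[x^{\pm1},c(x)^{-1}]$, with basis $F,\theta F,\dots,\theta^{r-1}F$.
\end{lemma}
{\it Proof}. Let $\D:=\C(n)[x^{\pm1}][\theta]$. We claim that every nonzero
$\D$-submodule of $\C(n,k)F$ contains $F$. Such a submodule contains $q(k)F$
for some nonzero $q\in\C(n)[k]$. Shifting by $\pm j$ and clearing
denominators, we see that it contains the products of $F$ with
\[
q(k+j)A(k)\cdots A(k+j-1)\qquad\mbox{and}\qquad
q(k-j)B(k-1)\cdots B(k-j).
\]
Since $F$ is canonical, these polynomials are coprime for large $j$. This
proves the claim. Applied to $\D\sigma^{\pm1}F$, it gives
$\sigma^{\mp1}F\in\D F$, whence $\M=\D F$. By \eqref{eqn:L}, the stated
elements generate the localized module.

A dependence among them can be written $\sum_{i=0}^jx^iq_i(\theta)F=0$, with
$q_i\in\C(n)[k]$, $\deg q_i<r$ and $q_j\neq0$. Necessarily $j\ge1$, and the
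relation reads
\[
\sum_{i=0}^jq_i(k-i)\,\frac{B(k-1)\cdots B(k-i)}{A(k-1)\cdots A(k-i)}=0.
\]
After clearing denominators, every term but the last is divisible by
$A(k-j)$. Since $F$ is canonical, $A(k-j)$ must divide $q_j(k-j)$. This is
impossible, because $\deg A=r$. \qed

\begin{lemma} \label{lem:finite}
The non-regular arguments are finite in number and algebraic.
\end{lemma}
{\it Proof}. The moving roots solve $x=x(t):=B_0(t)/A_0(t)$. Conditions (R1)
and (R2) can fail only at $0$, at the critical values of $x(t)$, and at its
values at $\infty$ and at the fixed roots.

For (R3) we use the identity underlying the Horn--Kapranov uniformization
\cite{K}. By \eqref{eqn:bal},
\[
\frac{\lambda'(t)}{\lambda(t)}-t\,\frac{x'(t)}{x(t)}
=\sum_i\frac{e_ib_i(a_i+b_it)}{a_i+b_it}=0.
\]
Hence, for a moving root $\tau=\tau(x)$, the zero $z(x)$ of $\varphi_\tau$
satisfies $xz'/z=\tau$. For a fixed root the same equation is clear from
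\eqref{eqn:phi}. Zeros that belong to distinct roots are therefore distinct
algebraic functions of $x$, and they agree at only finitely many points. All
the equations involved are defined over $\mathbb{Q}$. \qed

\section{Principal Parts at Infinity} \label{sec:principal}
Let $x_0$ be regular. Put $x=x_0+\xi$ and $u=1/n$, so that $p=1$. By (R1) and
\eqref{eqn:L}, the vector $s:={}^t(\theta^j\Sigma F)_{0\le j<r}$ satisfies a
system \eqref{eqn:ode}. By Lemmas \ref{lem:sum} and \ref{lem:free}, its
components are independent over $\C(x,n)$. We identify
\[
\hat H=\R\otimes\M=\R[\theta]/\R[\theta]L,\qquad \nabla=x^{-1}\theta.
\]
The shift $\sigma$ acts semilinearly on $\hat H$. It fixes $x$ and commutes
with $\theta$.

By (R2), each root of $\chi(t;x_0)$, of multiplicity $\mu$ say, extends to a
root $\tau\in\Oo$ of $\chi(t;x)$ of the same multiplicity. A fixed root
extends as a constant. Put $\kappa=\kappa_\tau:=\theta-n\tau$. Let $\D_\tau$
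be the $u$-adic completion of the operator ring $\Oo[[u]][\kappa]$, in which
$\kappa w=w\kappa+x\,\partial w$ for $w\in\Oo[[u]]$.

\begin{lemma} \label{lem:weier}
The operator $L_\tau:=u^{r-\mu}L$ lies in $\D_\tau$. The quotient
$Q_\tau:=\D_\tau/\D_\tau L_\tau$ is free over $\Oo[[u]]$ with basis
$\kappa^je_\tau$ $(0\le j<\mu)$, where $e_\tau$ is the class of $1$.
\end{lemma}
{\it Proof}. We show that $L_\tau$ lies in $\D_\tau$, and that modulo $u$ it
has order $\mu$ in $\kappa$, with a unit as leading coefficient. The lemma
then follows by division with remainder, one power of $u$ at a time.

Suppose that $\tau$ is moving, so that $\mu=1$. The operator $u^rL$ equals
$\chi(u\theta;x)$, plus $u$ times a polynomial in $u$ and $u\theta$.
Substituting $u\theta=\tau+u\kappa$ and using $\chi(\tau;x)=0$, we get
\[
u^rL\equiv u\,\big(\chi_t(\tau;x)\,\kappa+w\big)\pmod{u^2}
\]
for some $w\in\Oo$. The coefficient $\chi_t(\tau;x)$ is a unit by (R2).

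Suppose that $\tau$ is fixed. A linear factor $an+b\theta+c$ of $A(\theta)$
or $B(\theta-1)$ equals $(a+b\tau)n+b\kappa+c$. If $a+b\tau=0$, it is a
polynomial in $\kappa$ alone. Otherwise its product with $u$ is congruent to
the nonzero constant $a+b\tau$ modulo $u$. Let $\alpha$ and $\beta$ be the
numbers of factors of the first kind in $A$ and $B$. Then
$\mu=\min(\alpha,\beta)$, so $L_\tau\in\D_\tau$. Modulo $u$ its order is at
most $\mu$. Its coefficient of $\kappa^\mu$ is the coefficient of
$(t-\tau)^\mu$ in $\chi(t;x)$, which is a unit by (R2). \qed

\begin{proposition} \label{prop:wkb}
The map $F\mapsto(e_\tau)_\tau$ defines an isomorphism
$\hat H\cong\bigoplus_\tau Q_\tau[u^{-1}]$ of $\R[\theta]$-modules, and this
decomposition is tame.
\end{proposition}
{\it Proof}. The map is well defined, since $Le_\tau=0$. Both sides are free
of rank $r$ over $\R$.

Let $Q'_\tau$ be the $\Oo[[u]]$-span of the $(u\kappa)^je_\tau$ with $j<\mu$.
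By Lemma \ref{lem:weier}, $(u\kappa)^\mu e_\tau\in uQ'_\tau$. Hence
$Q'_\tau$ is stable under $u\theta=\tau+u\kappa$. Modulo $(u,\xi)$ it is
$\C[t]/(t-\tau(x_0))^\mu$, with $u\theta$ acting as $t$. By the Chinese
remainder theorem, the images of $(u\theta)^jF$ $(0\le j<r)$ form a basis of
$\bigoplus Q'_\tau$ modulo $(u,\xi)$. They therefore form a basis of
$\bigoplus Q'_\tau$ itself, and the map is an isomorphism.

The decomposition is tame because $\nabla=x^{-1}n\tau+x^{-1}\kappa$, and
$\kappa$ preserves $Q_\tau$. \qed

\begin{lemma} \label{lem:principal}
The shift $\sigma$ preserves each $Q_\tau[u^{-1}]$. Put
$\bar Q_\tau:=Q_\tau/\xi Q_\tau$ and evaluate $\varphi_\tau$ at $x_0$. Then
\[
\varphi_\tau(\sigma)\,u^j\bar Q_\tau\subset u^{j+1}\bar Q_\tau
\qquad(j\in\Z).
\]
\end{lemma}
{\it Proof}. We have $\kappa_\tau\sigma=\sigma\kappa_\tau+\tau\sigma$. So the
projection of $\sigma Q_\tau$ to $Q_{\tau'}[u^{-1}]$ is a finitely generated
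$\Oo[[u]]$-module stable under $\kappa_\tau$. For $\tau'\neq\tau$, the
operator $\kappa_\tau=\kappa_{\tau'}+u^{-1}(\tau'-\tau)$ lowers the $u$-order
of every nonzero vector there, because $\tau'-\tau$ is a unit. The projection
must therefore be zero. This proves the first assertion.

For a fixed root let $h,g,d_i$ be as in \eqref{eqn:phi}. For a moving root
put $(h,g):=(1,0)$ and $d_i:=a_i$. The operator $J:=\sigma^hx^{-g}$ acts on
$\M$ as the shift $(n,k)\mapsto(n+h,k+g)$. Hence
\begin{equation} \label{eqn:UV}
V(n,\theta)\,JF=U(n,\theta)\,F,
\end{equation}
where $U$ and $V$ are products of linear factors coming from the gamma
factors with $d_i\neq0$. They have the same degree $v$, by \eqref{eqn:bal}.

For these indices $a_i+b_i\tau$ is a unit. Indeed, for a fixed root it equals
$d_i/h$, and a moving root is not a zero of $A_0B_0$. So $u^vU$ and $u^vV$
are congruent modulo $u\D_\tau$ to units of $\Oo$, whose ratio is
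\[
\Lambda:=\prod_{d_i\neq0}(a_i+b_i\tau)^{e_id_i}.
\]
Projecting \eqref{eqn:UV} to the $\tau$-summand gives
$Je_\tau\equiv\Lambda e_\tau \pmod{uQ_\tau}$.

For a moving root, $\Lambda=\lambda(\tau)$ and $e_\tau$ is a basis of
$Q_\tau$. For a fixed root, $\Lambda=\prod d_i^{\,e_id_i}$ is constant and
$J$ commutes with $\kappa$, so the congruence holds for every basis vector
$\kappa^je_\tau$. In both cases the matrix of $\sigma^h$ on $Q_\tau$ is
$x^g\Lambda I+O(u)$. Since $\sigma$ preserves the leading term of every
series in $u$, the second assertion follows. \qed

\begin{proposition} \label{prop:split}
Every $\sigma$-stable $\C((u))$-subspace $N$ of $\hat H/\xi\hat H$ splits.
\end{proposition}
{\it Proof}. Let $w=\sum_\tau w_\tau\in N$ and fix a root $\tau$. By (R3),
for each $j$ there is $\pi_j\in\C[z]$ congruent to $1$ modulo
$\varphi_\tau^j$, and to $0$ modulo $\varphi_{\tau'}^j$ for all
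$\tau'\neq\tau$. A power of $\sigma$ preserves each $\bar Q_{\tau'}$, so the
set $\C[\sigma]w_{\tau'}$ has $u$-order bounded below. Lemma
\ref{lem:principal} now shows that $\pi_j(\sigma)w\to w_\tau$ in the $u$-adic
topology. Subspaces are closed, so $w_\tau\in N$. \qed

{\it Proof of Theorem} \ref{thm:explicit}. The span of $N_0$ is
$\sigma$-stable. Propositions \ref{prop:wkb}, \ref{prop:split} and
\ref{prop:lift} therefore give $N_0=0$, which is assertion (1).

By Lemma \ref{lem:free}, the space $\M_0:=\M/(x-x_0)\M$ has basis
$\theta^jF$ $(0\le j<r)$ over $\C(n)$. So assertion (1) says that summation
at $x_0$ is injective on $\M_0$. If $R$ is a recurrence, then $R(PF)$ has sum
zero and hence vanishes in $\M_0$. This is \eqref{eqn:tel2}, which proves
assertion (2).

For $P=1$, the minimal order is thus the dimension of the span of the
$\sigma^iF$ in $\M_0$. It is at most $r$. After extension to $\C((u))$ this
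span splits, by Proposition \ref{prop:split}, so it contains every $e_\tau$.
This proves assertion (3). \qed

\section{Verification of the Examples} \label{sec:examples}
In all the examples the values are limits in the direction of $k$, and the
support is $0\le k\le n$. The terms are canonical and balanced, after the
rewriting of $\binom{2k}{k}$ given in \S\ref{sec:results}. At a regular point
all $r$ roots will be distinct, so the minimal order is $r$.

For the first row of Table \ref{tab:ex}, $\chi=t^3-x(1-t)^3$, and (R1)
excludes $x=0,-1$. With $y=t/(1-t)$ we have $y^3=x$ and $\lambda=(1+y)^3$.
Let $\zeta=e^{2\pi i/3}$. The equation $(1+y)^3=(1+\zeta y)^3$ has the
solutions $y=0$ and $y=\zeta$, so (R3) excludes only $x=1$.

For the second row, the argument of the canonical term is $y=4x$, and
$\chi=t\,(t^2-y(1-t)^2)$. Condition (R1) excludes $y=0,1$. The fixed root
$t=0$ has $\varphi_0=z-1$, and the moving roots have
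$\lambda=(1\pm\sqrt y)^2$. So (R3) excludes only $y=4$.

For the third row, $\chi=t^4-x(1-t^2)^2$ and $\lambda=(1+t)^2/(1-t)^2$. The
roots are simple for $x\neq0,1$. Distinct roots $t,t'$ give the same
$\lambda$ only if $tt'=1$. This forces $t^4=1$, so $t=\pm i$ and $x=1/4$.

\medskip
{\it Proof of Corollary} \ref{cor:schmidt}. Here
$\chi(t;1)=t^{2a}-(1-t^2)^a$, which has degree $2a$ because $a$ is odd. Put
$v=1/t$, $\alpha=v-1$ and $\beta=v+1$. The roots are given by
$(\alpha\beta)^a=1$, that is, by $v^2=1+e^{i\psi}$ with $e^{ia\psi}=1$. There
are $2a$ distinct ones, and $\lambda=(\beta/\alpha)^a$. It remains to check
(R3).

Suppose that distinct roots $v,v'$ give the same $\lambda$. Since
$|\alpha\beta|=1$, they have the same distances from $\pm1$. Hence $v'=\bar v$
and $\lambda$ is real. Write $\beta/\alpha=\varrho e^{i\delta}$ with
$\varrho>0$. Then $a\delta\in\pi\Z$, and $\sin\delta\neq0$ because $v$ is not
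real. The equations $|\beta-\alpha|^2=4$ and $(\beta-\alpha)^2=4$ give
\[
\varrho+\varrho^{-1}=4+2\cos\delta,\qquad
(\varrho+\varrho^{-1})\cos\delta=2+4\cos\psi.
\]
Therefore $\cos^2\delta+2\cos\delta=1+2\cos\psi$, and $\cos\delta$ is an
algebraic integer. All its conjugates lie in $(-1,1)$, so its norm is zero
and $\cos\delta=0$. This contradicts $a\delta\in\pi\Z$ for odd $a$. \qed

\section{Concluding Discussions} \label{sec:closing}
Exceptional arguments cannot be avoided, and both degeneration and collision
produce them. In example \eqref{eqn:PS}, the argument $x=-1$ is the point
where the degree of $\chi$ drops, so (R1) fails. For a failure of (R3) alone,
take $F=\binom nk^3$, $P=n-2k$ and $x_0=1$. The three values of $\lambda$ are
$8,-1,-1$. The sum vanishes by symmetry, so $R=1$ is a recurrence. It is not
a telescoper, since $PF$ is nonzero in $\M_0$ by Lemma \ref{lem:free}.

Our conditions are sufficient but not necessary, and we do not decide what
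happens at the finitely many non-regular arguments. These include the zero of
$c(x)$, which corresponds to series ${}_{q+1}F_q$ at unit argument. That
point is a singularity of the differential equation, and the lifting of
\S\ref{sec:lift} does not apply there. For this reason the case of even $a$
in Corollary \ref{cor:schmidt} is not covered.

For multiple sums, and for single sums that are not canonical and balanced,
Theorem \ref{thm:generic} gives an algebraic exceptional set but no formula
for it. One would like a description in terms of the slopes, as in Theorem
\ref{thm:explicit}.

Termination was used in the last step of Proposition \ref{prop:lift}, where
the rationality of the sums in $x$ brought the relation down to $\C(x)$. For
a non-terminating series the lifted relation need not descend. The dihedral
evaluations in \cite{I}, which hold for all $x$ and involve $\sqrt{1-x}$,
show that this really happens. An extension to non-terminating sums must
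therefore allow for such families.

\begin{thebibliography}{99}
\bibitem{B} F. Beukers, A refined version of the Siegel--Shidlovskii theorem,
Ann. of Math. 163 (2006), 369--379.
\bibitem{BF} F. Beukers and J. Forsg{\aa}rd, $\Gamma$-evaluations of
hypergeometric series, Ramanujan J. 58 (2022).
\bibitem{Fe} R. Feng, Difference Galois groups under specialization, Trans.
Amer. Math. Soc. 374 (2021).
\bibitem{vH} M. van Hoeij, Submodule approach to creative telescoping,
J. Symbolic Comput. (2025).
\bibitem{H} H. Huang, Order bounds for hypergeometric and $q$-hypergeometric
creative telescoping, arXiv:2602.19886.
\bibitem{I} K. Iwasaki, On some hypergeometric summations, arXiv:1408.5658.
\bibitem{JD} Y. Jin and H. Dickinson, Ap\'ery sequences and Legendre
transforms, J. Austral. Math. Soc. Ser. A 68 (2000), 349--356.
\bibitem{K} M. M. Kapranov, A characterization of $A$-discriminantal
hypersurfaces in terms of the logarithmic Gauss map, Math. Ann. 290 (1991),
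277--285.
\bibitem{Mc} R. J. McIntosh, Asymptotic and arithmetic properties of
recurrent sequences, Ph.D. thesis, UCLA, 1989.
\bibitem{MZ} M. Mohammed and D. Zeilberger, Sharp upper bounds for the orders
of the recurrences output by the Zeilberger and $q$-Zeilberger algorithms,
J. Symbolic Comput. 39 (2005), 201--207.
\bibitem{P} P. Paule, Contiguous relations and creative telescoping, in:
Anti-Differentiation and the Calculation of Feynman Amplitudes, Springer,
2021.
\bibitem{PS} P. Paule and M. Schorn, A Mathematica version of Zeilberger's
algorithm for proving binomial coefficient identities, J. Symbolic Comput. 20
(1995), 673--698.
\bibitem{PuS} M. van der Put and M. F. Singer, Galois Theory of Difference
Equations, Lecture Notes in Math. 1666, Springer, 1997.
\bibitem{Sch} C. Schneider, Parameterized telescoping proves algebraic
independence of sums, Ann. Comb. 14 (2010), 533--552.
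\bibitem{SZ} A. Straub and W. Zudilin, Sums of powers of binomials, their
Ap\'ery limits, and Franel's suspicions, arXiv:2112.09576.
\bibitem{WZ} H. S. Wilf and D. Zeilberger, An algorithmic proof theory for
hypergeometric (ordinary and ``$q$'') multisum/integral identities, Invent.
Math. 108 (1992), 575--633.
\bibitem{Z} D. Zeilberger, The method of creative telescoping, J. Symbolic
Comput. 11 (1991), 195--204.
\end{thebibliography}
\end{document}
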